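# Cyclic sieving for multitriangulations, staircases, and the chain of V's

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove five conjectured instances of the cyclic sieving phenomenon. They concern rotation of $k$-triangulations of a polygon, promotion of staircase standard Young tableaux, rowmotion of staircase plane partitions of every height, rowmotion on the chain of V's at every height, and promotion of Kreweras words. In each case the theorem determines the complete orbit structure by a product formula.

## 1. Introduction

Let $\mathcal{PP}^m(P)$ be the set of order-preserving maps from a finite poset $P$ to $\{0,\dots,m\}$. The *toggle* at $p\in P$ reflects the value at $p$ within the interval allowed by the other values. *Rowmotion* applies all toggles from top to bottom.

Hopkins [H1] showed that the toggle form of the coincidental down-degree expectations (CDE) property forces down-degree to have the same average on every rowmotion orbit when $m=1$. Rectangles, staircases and shifted staircases are basic examples. Pursuing this, he conjectured a full description of the orbits on these and a few related posets, both for rowmotion at every height and for promotion of linear extensions [H2, H3].

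The conjectures take the following form [RSW]. Let a cyclic group of order $\ell$ act on a finite set. The action exhibits *cyclic sieving* with respect to $f\in\mathbb Q(q)$ if, for every $e\mid\ell$, the subgroup of order $e$ has exactly $f(\zeta)$ fixed points. Throughout, $\zeta=\exp(2\pi i/e)$.

Let $\delta_n=(n,n-1,\dots,1)$ and $N=\binom{n+1}2$. Let $\mathsf V$ be the poset with one minimal element covered by two maximal elements. Define the multisets
$$E_n=\{i+j:1\le i\le j\le n\},\qquad G_n=\{2i+j:1\le i\le n,\ 0\le j\le2\},$$
and put
$$C_{n,m}(q)=\prod_{x\in E_n}\frac{1-q^{2m+x}}{1-q^x},\qquad S_n(q)=\frac{\prod_{j=1}^{N}(1-q^{2j})}{\prod_{x\in E_n}(1-q^x)},$$
$$V_{n,m}(q)=\prod_{x\in G_n}\frac{1-q^{2m+x}}{1-q^x},\qquad K_m(q)=\frac{\prod_{j=1}^{3m}(1-q^{2j})}{\prod_{x\in G_m}(1-q^x)}.$$

**Theorem 1.** *For all positive integers $k,m,n$, the following actions exhibit cyclic sieving.*

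| | Set | Generator | Group order | Function |
|---|---|---|---|---|
| (a) | $k$-triangulations of a convex $(2k+n+1)$-gon | rotation | $2k+n+1$ | $C_{n,k}$ |
| (b) | standard Young tableaux of shape $\delta_n$, $n\ge2$ | promotion | $n(n+1)$ | $S_n$ |
| (c) | $\mathcal{PP}^m(\delta_n)$ | rowmotion | $2n+2$ | $C_{n,m}$ |
| (d) | $\mathcal{PP}^m(\mathsf V\times[n])$ | rowmotion | $2n+4$ | $V_{n,m}$ |
| (e) | linear extensions of $\mathsf V\times[m]$ (Kreweras words) | promotion | $6m$ | $K_m$ |

### Previous results

- Part (a) is a conjecture of Reiner, recorded by Serrano–Stump [SS]; see also Ceballos–Labbé–Stump [CLS]. Reiner–Stanton–White [RSW] proved the case $k=1$.
- Part (b) is the staircase counterpart of Rhoades's theorem for rectangles [Rh], in the form conjectured in [H3]. The order of promotion was known [EG, Ha]. Pon–Wang [PW] and Purbhoo [Pu] studied the orbit problem, and [AKL] calls it the main interesting open case.
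- Part (c) was conjectured in [H2, H3] and independently in [PPSS]. It was known for $m=1$ [AST]. Hopkins–Kim–Pfannerer [HKP] recently proved $m=2$, and they list (a) and general (c) as conjectures.
- Parts (d) and (e) were conjectured in [H3] and [HR]. The orders of these actions were found by Adenbaum [Ad] and Hopkins–Rubey [HR], respectively.

The rowmotion conjecture is presented in [HKP] with five infinite families. Rectangles and trapezoids were settled in [Rh, JL]. Rush [Ru] reports that GPT 5.6 Sol, under his guidance, has confirmed the minuscule case, which includes shifted staircases. Parts (c) and (d) give the fixed-point formulas for the two remaining families. Our proofs do not use the minuscule result.

### Methods and scope

For (a), we find a rotation-invariant basis of a Pfaffian ring and evaluate its Hilbert series in two ways. Part (b) follows by letting $k\to\infty$. For (c), we evaluate a trace on invariant tensors as an integral over a spin group. For (d) and (e), we show by branched covers that the main fixed-point count is independent of the order of symmetry, and then determine it by reduction modulo large primes. One remaining case needs a bijection.

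The conjectures in [H3] also predict that the sieving functions are polynomials with nonnegative coefficients. This is known for $C_{n,m}$ (see [HKP]), and we do not address it for the other three. Nor do we treat promotion on shifted double staircases or rowmotion on the root poset of type $H_3$.

## 2. Values at roots of unity

Let $X,Y$ be finite multisets of positive integers. The quotient $\prod_{X}(1-q^x)/\prod_{Y}(1-q^y)$ vanishes at $\zeta$ if $X$ contains more multiples of $e$ than $Y$ does. If $X\equiv Y\pmod e$ as multisets, its value at $\zeta$ is
$$\prod_{x\in X,\ e\mid x}x\Big/\prod_{y\in Y,\ e\mid y}y.\tag{2.1}$$

**Lemma 2.** *Write $n+1=ae+r$ with $0\le r<e$.*

1. *If $e$ is odd and $r\le1$, then $E_n$ is equidistributed modulo $e$.*
2. *If $e\mid 2k+n+1$ and $r\ge2$, then $C_{n,k}(\zeta)=0$.*
3. *If $r=0$ or $e\mid2k$, then $C_{n,k}(\zeta)>0$. If $r=e/2$ and $e\nmid 2k$, then $C_{n,k}(\zeta)=0$.*
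4. *Suppose $n\ge2$ and $e\mid 2N$. If $e$ is even or $r\ge2$, then $S_n(\zeta)=0$.*

*Proof.* We have $E_n+2k=\{x+y+1:k\le x<y\le k+n\}$. If $r=0$, this description shows that $E_n+2\equiv E_n\pmod e$. If $r=1$, the original description shows the same. This gives (1), and with (2.1) it gives the first assertion of (3).

Let $z_k$ be the number of multiples of $e$ in $E_n+2k$. Deleting the last $e$ integers from an interval of $\ell$ integers destroys $\lfloor e/2\rfloor+\ell-e$ pairs with $x+y\equiv-1$. Hence
$$z_k=a\lfloor e/2\rfloor+e\tbinom a2+ar+p_k,$$
where $p_k$ counts such pairs in $\{k,\dots,k+r-1\}$. In particular, $p_0=\max(0,r-\lceil e/2\rceil)$.

In (2), the map $x\mapsto-1-x$ reverses this last interval modulo $e$, so $p_k=\lfloor r/2\rfloor$. Also $r$ is even when $e$ is even, so $\lceil r/2\rceil<\lceil e/2\rceil$. Thus $p_k>p_0$.

If $r=e/2$, then $p_0=0$. Unless $e/2$ divides $k$, the interval contains $\{-1,0\}$ or $\{e/2-1,e/2\}$ modulo $e$, so $p_k>0$. This finishes (3).

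In (4) with $e$ odd, the numerator of $S_n$ has $N/e$ vanishing factors, and
$$N-ez_0=\tbinom r2-ep_0=\tbinom{\min(r,\,e+1-r)}2>0.$$
With $e$ even it has $2N/e$ vanishing factors. Here $p_0\le r^2/(2e)$, so $z_0\le (n+1)^2/(2e)<2N/e$. ∎

## 3. Multitriangulations

Put $M=2k+n+1$. An *edge* of a regular $M$-gon is any segment joining two vertices. Call a set of edges *admissible* if no $k+1$ of them pairwise cross. A *$k$-triangulation* is a maximal admissible set.

Let $R=\mathbb C[x_{ij}:1\le i<j\le M]$ be the coordinate ring of skew-symmetric matrices. Let $I$ be the ideal generated by the Pfaffians of order $2k+2$. Its zero set consists of the matrices of rank at most $2k$. We use two published results.

- **Pilaud–Santos [PS].** A $k$-triangulation $T$ contains exactly $n+1$ $k$-stars, which are star polygons with $2k+1$ vertices. Taking the common bisector is a bijection from unordered pairs of these stars to edges not in $T$. The construction commutes with rotation. In particular, $T$ omits exactly $N$ edges.
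- **Jonsson–Welker [JW].** The products of $k+1$ pairwise crossing edges generate an initial ideal of $I$. Thus $\dim(R/I)_s$ is the number of monomials of degree $s$ with admissible support.

Fix $e\mid M$. In this section, "invariant" and "orbit" refer to the rotation group of order $e$.

**Lemma 3.** *Suppose $T$ is an invariant $k$-triangulation. Then $e\mid n+1$, or $e$ is odd and $e\mid n$. If $e$ is even, $T$ omits exactly $(n+1)/2$ diameters.*

*Proof.* If the group acts freely on the stars, then $e\mid n+1$. Otherwise some nontrivial rotation fixes a star. Its order divides $2k+1$, so it fixes no edge. It therefore cannot fix a second star, since it would fix their bisector. The unique fixed star is then fixed by the whole abelian group. So $e\mid2k+1$, and $e\mid n$.

If $e$ is even, the half-turn fixes no star. It therefore fixes exactly $(n+1)/2$ pairs of stars, and these correspond to the omitted diameters. ∎

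Give $x_{ij}$ the weight $tq^{i+j-M-1}$, and write the bigraded Hilbert series of $R/I$ as
$$H(t,q)=\frac{U(t,q)}{\prod_{i<j}(1-tq^{i+j-M-1})}.$$

**Lemma 4.** *With $F$ ranging over invariant admissible sets and $O$ over orbits of edges,*
$$U(t,\zeta)=\sum_F t^{|F|}\prod_{O\not\subseteq F}(1-t^{|O|}).\tag{3.1}$$

*Proof.* Among the perfect matchings of $2k+2$ points in convex position, the pairwise crossing one has strictly the greatest Euclidean length. Indeed, replacing two opposite sides of a convex quadrilateral by its diagonals increases the total length.

The Pfaffians therefore rewrite every monomial with inadmissible support in terms of monomials of the same degree and smaller total length. So the monomials with admissible support span $R/I$. By [JW] they are a basis. Rotation permutes this basis.

Identify $x_{ij}$ with $v_i\wedge v_j$. Rotation by one step is induced by the linear map $v_i\mapsto v_{i+1}$ for $i<M$, $v_M\mapsto-v_1$. This map is conjugate in $GL_M$ to $\operatorname{diag}(\omega^{j-1/2})$, where $\omega=\exp(2\pi i/M)$. The diagonal map multiplies $x_{ij}$ by $\omega^{i+j-M-1}$.

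Now take the $(M/e)$th power. On linear forms we obtain
$$\prod_{i<j}(1-t\zeta^{i+j-M-1})=\prod_O(1-t^{|O|}).\tag{3.2}$$
Since $I$ is $GL_M$-stable, the graded trace on $R/I$ is $H(t,\zeta)$. Counting fixed basis monomials gives
$$H(t,\zeta)=\sum_F\prod_{O\subseteq F}\frac{t^{|O|}}{1-t^{|O|}}.$$
Multiply by (3.2). ∎

Put
$$D(t,q)=\prod_{1\le i<j\le n+1}(1-tq^{i+j-n-2}).$$
The first half of the next lemma is an analogue of the finiteness of the Wronski map.

**Lemma 5.** *The quotient $Q=U/D$ is a Laurent polynomial, and $Q(q^{n+1},q)=C_{n,k}(q)$.*

*Proof.* Identify a skew matrix $X$ with the polynomial $f(z,w)=\sum_{i,j}X_{ij}z^{i-1}w^{j-1}$. Let $\Lambda$ be the space of polynomials $(z-w)^{2k}f_0$, where $f_0$ is skew and has degree at most $n$ in each variable.

A nonzero $f\in\Lambda$ vanishes along $z=w$ to some exact order $s\ge2k+1$. At a generic point of that line, $\partial_z^a\partial_w^bf$ is zero for $a+b<s$ and nonzero for $a+b=s$. The matrix of these derivatives, for $0\le a,b\le s$, is thus invertible. It has the form $JXJ^{\mathsf T}$, so $\operatorname{rank}X>2k$.

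Hence $\Lambda$ meets the zero set of $I$ only at the origin. By the Nullstellensatz and graded Nakayama, $R/I$ is a finite module over the polynomial ring generated by the linear forms vanishing on $\Lambda$. The subspace $\Lambda$ is graded, and its coordinates have the weights appearing in $D$. So $H$ can be written with denominator $\prod_{i<j}(1-tq^{i+j-M-1})/D$. This proves the first assertion.

Now set $t=q^{n+1}$, so that $x_{ij}$ has weight $q^{i+j-2k-1}$. The corresponding $\mathbb C^*$-action fixes the point $X_0$ with $x_{i,2k+1-i}=1$ for $i\le k$ and all other coordinates zero. Tensor a finite bigraded free resolution of $R/I$ with the residue field at $X_0$. This shows that $U(q^{n+1},q)$ is the alternating sum of the characters of $\operatorname{Tor}^R_\bullet(R/I,\mathbb C_{X_0})$.

Consider the $N$ Pfaffians on the index sets $\{1,\dots,2k,i,j\}$ with $2k<i<j$. Their differentials at $X_0$ are $\pm dx_{ij}$. By the Schur complement formula, they cut out the rank-$2k$ locus near $X_0$. They are therefore a regular sequence generating $I$ locally, and the Koszul complex gives
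$$U(q^{n+1},q)=\prod_{2k<i<j\le M}(1-q^{i+j-2k-1})=\prod_{x\in E_n}(1-q^{2k+x}).$$
Finally, $D(q^{n+1},q)=\prod_{x\in E_n}(1-q^x)$. ∎

**Proof of Theorem 1(a).** If $e$ divides neither $n$ nor $n+1$, both sides vanish, by Lemma 3 and Lemma 2(2). Note that $n$ is odd when $e$ is even. Two cases remain.

*Case 1: $e$ is odd and divides $n$ or $n+1$.* Every orbit of edges has size $e$, and $D(t,\zeta)=(1-t^e)^{N/e}$ by Lemma 2(1). Writing $F^c$ for the set of omitted edges, (3.1) gives
$$Q(t,\zeta)=\sum_Ft^{|F|}(1-t^e)^{(|F^c|-N)/e}.$$
At $t=\zeta^{n+1}$, each invariant $k$-triangulation contributes $1$ and every other $F$ contributes $0$. Lemma 5 finishes this case.

*Case 2: $e$ is even and $n+1=ae$.* Diameters lie in orbits of size $e/2$, and all other orbits have size $e$. Formula (3.2) for an $(n+1)$-gon gives
$$D(t,\zeta)=(1-t^{e/2})^a(1-t^e)^b,\qquad a/2+b=N/e.$$
Suppose $F$ omits $a'$ orbits of diameters and $b'$ other orbits. Diameters pairwise cross, so $F$ contains at most $k$ of them, and $a'\ge a$. Also $|F^c|\ge N$, so $a'/2+b'\ge a/2+b$.

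Consequently $a'+b'\ge a+b$, with equality only when $(a',b')=(a,b)$. By Lemma 3, equality holds exactly for the invariant $k$-triangulations. Divide (3.1) by $D$ and let $t\to1$. Their number is $Q(1,\zeta)=Q(\zeta^{n+1},\zeta)=C_{n,k}(\zeta)$. ∎

## 4. Staircase tableaux

Let $w_0$ be the longest permutation of $\{1,\dots,n+1\}$, and put $s_a^*=s_{n+1-a}$. We use two known correspondences.

- The Edelman–Greene bijection takes standard tableaux of shape $\delta_n$ to reduced words for $w_0$. Promotion becomes, up to inversion, the operation of deleting the first letter $s$ and appending $s^*$ [EG, Ha].
- A set of edges $(i,j)$, $1\le i<j\le M$, is the complement of a $k$-triangulation exactly when all its members satisfy $k<j-i<M-k$ and the letters $s_{j-i-k}$, read in lexicographic order of $(i,j)$, form a reduced word for $w_0$ [PP, St, CLS].

**Proof of Theorem 1(b).** The $N$th power of promotion applies $*$ to every letter. It has no fixed point, since every reduced word contains $s_1\ne s_1^*$. Together with Lemma 2(4), this settles even $e$.

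Let $e$ be odd and put $p=N/e$. The fixed reduced words are those of the form $uu^*u\cdots u^*u$, with $e$ factors of length $p$. Let $f$ be their number. Keep $n$ and $e$ fixed, put $M=de$, and let $d\to\infty$ with $d\equiv n+1\pmod2$. We claim that the number of invariant $k$-triangulations is
$$f\,\frac{(d/2)^p}{p!}+O(d^{p-1}).\tag{4.1}$$

Consider all $(i,j)\in\mathbb Z^2$ with $k<j-i<M-k$. Give such a pair the letter $s_{j-i-k}$ and the position $\theta=i+j$. The edges that can be omitted are these pairs modulo the glide $\sigma(i,j)=(j,i+M)$, which adds $M$ to $\theta$ and applies $*$ to the letter. Rotation by $d$ steps adds $2d$ to $\theta$ and preserves the letter. As $e$ is odd, these two maps generate the same group as a single glide that adds $d$ to $\theta$ and applies $*$.

An invariant set of $N$ such edges therefore amounts to a choice of $p$ pairs with $k<\theta\le k+d$. This window contains $d/2+O(1)$ pairs with each letter. For all but $O(d^{p-1})$ choices, the positions are more than $n+2$ from one another and from the ends of the window.

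For these choices, the representatives with $1\le i<j\le M$ are exactly those with $k<\theta\le k+M$, and lexicographic order agrees with the order of positions. The resulting word is $uu^*\cdots u$, where $u$ is the word read in the window. Each $u$ arises $(d/2)^p/p!+O(d^{p-1})$ times. This proves (4.1).

If $e$ divides neither $n$ nor $n+1$, then Lemma 3 forces $f=0$, and $S_n(\zeta)=0$ by Lemma 2(4).

Otherwise $E_n$ is equidistributed modulo $e$. Let $\Pi$ be the product of its $p$ multiples of $e$. By (2.1), $C_{n,k}(\zeta)\sim(de)^p/\Pi$. Part (a) and (4.1) now give
$$f=\frac{p!\,(2e)^p}{\Pi}=S_n(\zeta),$$
where the last equality is (2.1) again. ∎

## 5. Staircase plane partitions

Put $h=n+1$. Let $\mathbb S$ be the spin representation of the compact group $\mathrm{Spin}(2m+1)$, and let $\chi$ be its character. We use two known results.

- Rowmotion on $\mathcal{PP}^m(\delta_n)$ is conjugate to promotion of $m$-fans of Dyck paths of length $2h$. This in turn is promotion on the highest weight elements of weight zero in the crystal of $\mathbb S^{\otimes2h}$ [SW, PPSS]; see [HKP, §§2–3].
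- The invariant subspace of $\mathbb S^{\otimes2h}$ has a basis indexed by those elements, on which the cyclic shift of tensor factors acts as promotion, up to one global sign [FK, We].

**Proof of Theorem 1(c).** Write $2h=de$. The $d$th power of the cyclic shift has $d$ cycles of length $e$. Its composite with $g^{\otimes2h}$ has trace $\chi(g^e)^d$. Averaging over $g$ shows that the number of fixed points is
$$\left|\int\chi(g^e)^d\,dg\right|.\tag{5.1}$$

Let $\theta_1,\dots,\theta_m\in[0,\pi]$ be the rotation angles of the image of $g$ in $SO(2m+1)$, and put $y_j=2\cos\theta_j$. By Weyl's integration formula, their density is proportional to
$$\prod_{i<j}(y_i-y_j)^2\prod_j\sin^2(\theta_j/2)\,d\theta_j.$$
The monic orthogonal polynomials for the weight $\sin^2(\theta/2)\,d\theta$ are
$$P_l(2\cos\theta)=\frac{\sin((l+\frac12)\theta)}{\sin(\theta/2)}.$$
The standard formula for averages of characteristic polynomials [BH] reads
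$$\mathbb E\prod_{i=1}^h\prod_{j=1}^m(x_i-y_j)=\frac{\det(P_{m+l}(x_i))}{\det(P_l(x_i))},\qquad 1\le i\le h,\quad 0\le l<h.\tag{5.2}$$

Take $x_i=2\cos((i-\frac12)\alpha)$. At $\alpha=2\pi/e$, the $2h$ angles $\pm(i-\frac12)\alpha$ run $d$ times through the zeros of $\cos(e\theta/2)$ modulo $2\pi$. Therefore
$$\prod_i(2\cos\theta-x_i)=(2\cos(e\theta/2))^d.$$
Since $\chi(g^e)^d=\prod_j(2\cos(e\theta_j/2))^d$, the number (5.1) is the absolute value of (5.2) at this $\alpha$.

For generic $\alpha$, the identity
$$\sin\big((i-\tfrac12)\lambda\alpha\big)=\sin(\lambda\alpha/2)\,P_{i-1}(2\cos\lambda\alpha)$$
turns both determinants into Vandermonde determinants in the numbers $2\cos\lambda\alpha$. Here $\lambda=m+l+\frac12$ in the numerator and $\lambda=l+\frac12$ in the denominator. Factor each difference of cosines as a product of two sines. The factors involving $\lambda-\lambda'$ cancel, and the sums $\lambda+\lambda'$ run through $E_n+2m$ and $E_n$, respectively. Letting $\alpha\to2\pi/e$, we find that (5.1) equals
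$$|C_{n,m}(\zeta)|\prod_{l=0}^{h-1}\frac{\psi(m+l)}{\psi(l)},\qquad \psi(l)=\left|\sin\frac{(l+\frac12)\pi}{e}\right|>0.\tag{5.3}$$

We have $\psi(l+e)=\psi(l)=\psi(-1-l)$. So the product in (5.3) is $1$ if $e\mid h$. It is also $1$ if $e$ is even and $e/2$ divides $m$, since $e/2$ divides $h$. In both cases $C_{n,m}(\zeta)>0$ by Lemma 2(3). In the remaining case, $h\equiv e/2\pmod e$ and $e\nmid2m$, so the same lemma gives $C_{n,m}(\zeta)=0$. Thus (5.3) always equals $C_{n,m}(\zeta)$. ∎

## 6. The chain of V's

### 6.1 Block words

Put $L=n+2$. A *block word* is a sequence of $L$ multisets, called blocks, containing altogether $m$ copies of each letter $A,B,C$, such that
$$b_{j+1},c_{j+1}\le a_j\qquad(0\le j<L).$$
Here $a_j,b_j,c_j$ count the three letters in the first $j$ blocks. The free entries are $a_1,\dots,a_n$, $b_2,\dots,b_{n+1}$ and $c_2,\dots,c_{n+1}$. Subtracting them from $m$ identifies block words with $\mathcal{PP}^m(\mathsf V\times[n])$. There are $V_{n,m}(1)$ of them [KN].

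Let $t_j$ toggle the entries with index $j$. Then $\mathrm{Pro}=t_{L-1}\cdots t_1$ is conjugate to rowmotion [SW, BSV]. We work with $\mathrm{Pro}$.

Call $A$ an *opener* and $B,C$ *closers*. List the letters along a line, block by block, with closers before openers in each block. Match $A$'s with $B$'s as parentheses, using blue semicircles. Match $A$'s with $C$'s using red semicircles. If both arcs from an opener end in the same block, merge them into a single *chord*. Finally, order the closers in each block by decreasing position of their openers.

The result is an *arc diagram*: each opener starts either a chord or one arc of each colour, each closer ends one arc or chord, arcs of the same colour are disjoint, and chords meet nothing. Block words correspond bijectively to the arc diagrams satisfying:

> **(R)** In each block, closers precede openers, and the arcs and chords ending there are pairwise disjoint.

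**Lemma 6.** *The map $\mathrm{Pro}$ acts as follows. For each opener in the first block, remove its nearer closer (both letters $B,C$ for a chord), and put one $A$ in the block of that closer. Delete the first block, and make the removed closers into a new last block.*

*Proof.* Mark the new entries with primes. The toggles give
$$a'_j=a_{j+1}+\max(a'_{j-1},b_{j+1},c_{j+1})-a_j,\qquad b'_j=b'_{j-1}+\min(a'_{j-1},b_{j+1})-b_j,$$
and similarly for $c'_j$. Put $r_j=a_j-a'_{j-1}$. Then $r_1=a_1$ and
$$r_{j+1}=\min(r_j,\ a_j-b_{j+1},\ a_j-c_{j+1}).$$
So $r_j$ counts the first-block openers whose two arcs are both open after block $j$. Compared with old block $j+1$, new block $j$ gains $r_j-r_{j+1}$ letters $A$. It loses $\max(0,r_j-a_j+b_{j+1})$ letters $B$, and similarly for $C$. This is the stated rule. ∎

### 6.2 Webs

A *web* is a plane graph in a disc, properly coloured black and white, with trivalent internal vertices and univalent boundary vertices. Edges at boundary vertices are *legs*. A *Kreweras web* is a web whose boundary vertices are all white and whose internal faces all have degrees in $\{6,10,14,\dots\}$.

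Orient the arcs of an arc diagram from left to right, and ignore chords. Replace each crossing by a new edge, with a white end receiving the two incoming arcs and a black end emitting the two outgoing arcs. At each opener, insert a new leg leading to a black vertex that emits its two arcs. Colour the boundary points white. We call this *resolving* the diagram.

A *Kreweras word* is a word with equally many $A$'s, $B$'s and $C$'s in which no prefix has more $B$'s or more $C$'s than $A$'s. It has blue and red arcs as above, with no merging. Its promotion deletes the first letter, replaces the nearer closer of that letter by $A$, and appends that closer.

**Theorem 7 (Hopkins–Rubey [HR]).** *Resolution maps Kreweras words onto Kreweras webs. The words over a given web differ exactly by interchanging the two colours on any set of connected components. Promotion rotates the web by one boundary vertex. A full turn interchanges $B$ and $C$.*

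Define a *picture* to be a Kreweras web together with chords, disjoint from it and from one another, with the boundary points divided into $L$ consecutive, possibly empty, numbered blocks. We require $m=\frac13\#\text{legs}+\#\text{chords}$ and:

> **(Y)** No block contains both ends of a chord, or two legs with a common internal vertex.

Pictures are taken up to isotopy. The following reduction adapts Adenbaum's standardization [Ad].

**Lemma 8.** *Resolution maps block words onto pictures, with fibres given by recolouring components of the web. The map $\mathrm{Pro}$ rotates the picture by one block and commutes with recolouring. Moreover, $\mathrm{Pro}^L$ interchanges $B$ and $C$.*

*Proof.* For the first assertion, it suffices to show that (R) and (Y) are equivalent. Two legs at one black vertex are either the ends of one arc, or the closing ends of two arcs that meet. So (R) implies (Y).

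Suppose (R) fails. If some block has an opener immediately followed by a closer, they are joined by a chord or an uncrossed arc, and (Y) fails. Otherwise some block has two adjacent closers whose arcs meet. These arcs have different colours. A third arc entering the triangle below their meeting point would have to cross both of them, or cross one twice. Neither is possible, so their legs share a vertex, and (Y) fails.

Now move the first-block openers to the end one at a time. Use Kreweras promotion on the letters outside chords, and simply rotate chords. Each move rotates the web and chords by one boundary point. The nearer closer of each first-block opener precedes those of all earlier openers, so the earlier moves do not affect it. The final blocks are thus the ones in Lemma 6. The rotated picture satisfies (Y), so the final diagram satisfies (R) and is the diagram of the promoted block word.

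Each move treats the two colours alike, so it commutes with recolouring. The last assertion follows from Theorem 7. ∎

Let $e\ge3$ be odd and $L=de$. Call a picture *symmetric* if it is invariant under rotation by $d$ blocks. The fibre over a symmetric picture $W$ is an affine space over $\mathbb F_2$, on which the subgroup of order $e$ acts affinely. Since $e$ is odd, averaging produces a fixed point. The number of fixed points in the fibre is therefore $2^{\kappa(W)}$, where $\kappa(W)$ counts the rotation orbits of components of the web. So the total number of fixed block words is
$$\Phi(e,d,m)=\sum_{W\text{ symmetric}}2^{\kappa(W)}.$$

**Proposition 9.** *We have $\Phi(e,d,m)=0$ unless $e\mid m$ or $e=3$. In those cases, write $3m/e=3\mu+\varepsilon$ with $\varepsilon\in\{0,1,-1\}$, and put $\nu=2\mu+\varepsilon$. Then*
$$\Phi(e,d,m)=\binom{\mu+d-1}{\mu}\binom{\nu+2d-1}{\nu}.\tag{6.1}$$

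Draw a symmetric picture so that its symmetry is a rigid rotation. As $e$ is odd, the centre lies in a region or at a vertex. Counting edges gives
$$m=\#\{\text{internal black vertices}\}-\#\{\text{internal white vertices}\}+\#\{\text{chords}\}.$$
If the centre lies in a region, then $e\mid m$. If it is a vertex, then $e=3$, with $\varepsilon=1$ for a black centre and $\varepsilon=-1$ for a white one. This proves the vanishing assertion.

A chord, or a pair of legs at a noncentral vertex, is disjoint from its rotated copies. It therefore winds less than $1/e$ of a turn about the centre. Legs at a central vertex lie in different blocks. So (Y) can be checked on the universal cover of the disc punctured at the centre. We use this in both of the following cases.

### 6.3 Proof of (6.1) when the centre lies in a region

Let $e'\ge3$ also be odd. Take the quotient of a symmetric picture by its rotation group, and then the $e'$-fold cover branched at the centre.

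Noncentral faces keep their degrees. An internal central face of degree $es$ becomes one of degree $e's$. The condition on its degree is $s\equiv2\pmod4$ in both cases. Condition (Y) and the number $\kappa(W)$ are preserved, and the operation is reversible. Hence $\Phi(e,d,e\mu)$ is independent of the odd integer $e\ge3$.

Now let $e=p$ be any odd prime. The number of fixed points of a group of order $p$ is congruent modulo $p$ to the total number of points. So
$$\Phi(p,d,p\mu)\equiv V_{pd-2,\,p\mu}(1)=\prod_{i=2}^{pd-1}\frac{p\mu+i}{i}\ \prod_{i=2}^{2pd-3}\frac{2p\mu+i}{i}\pmod p.$$
Each factor with $p\nmid i$ is $1$ modulo $p$. The other factors multiply to the right side of (6.1). The two sides of (6.1) are thus integers independent of $p$ and congruent modulo every odd prime. They are equal. ∎

### 6.4 Proof of (6.1) when the centre is a vertex

Here $e=3$ and $\varepsilon=\pm1$. The right side of (6.1) counts sequences of $d$ blocks containing $\mu$ openers and $\nu$ closers, subject to no inequalities. Extend such a sequence in both directions so that the shift $\tau$ by $d$ blocks interchanges $B$ and $C$. Call the result a *periodic word*. We construct a map from periodic words to symmetric pictures whose fibre over $W$ has $2^{\kappa(W)}$ elements.

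**Recovering arcs from a web.** We use a directed version of the depth of a face in [PPR]. Let crossing an edge cost $1$ if its black end is on one's left, and $2$ otherwise. Let $\operatorname{dist}(F,F')$ be the least cost of a path from face $F$ to face $F'$.

In the web of a Kreweras word, let $o$ be the face above all arcs. Then $\operatorname{dist}(F,o)$ is the number of arcs above $F$. A vertical path attains this value, and no crossing lowers that number by more than its cost. Consequently:

> **(∗)** The edges inserted by resolution are exactly those across which $\operatorname{dist}(\cdot,o)$ changes by $2$. Contracting them, and orienting the other edges from black to white, recovers the arcs.

By Theorem 7, this applies to any Kreweras web, read from any starting point on the boundary.

**From periodic words to pictures.** Place the word on the lower boundary of a horizontal strip, and draw its arcs and chords as in §6.1. Any $2d$ consecutive blocks contain $2\mu$ letters $A$ and $2\mu+\varepsilon$ letters $B$. So the blue matching leaves one letter unmatched in every $2d$ blocks: a $B$ if $\varepsilon=1$, and an $A$ if $\varepsilon=-1$. An unmatched closer is placed last among the closers in its block.

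Join each unmatched letter to the upper boundary by a vertical blue *ray*, oriented down if $\varepsilon=1$ and up if $\varepsilon=-1$. Do the same for red. There is one ray in every $d$ blocks, and their colours alternate. Call arcs and rays *strands*. Resolve the diagram, wrap $3d$ blocks around an annulus, and shrink the upper boundary to a vertex.

Any finite set of strands is part of the arc diagram of a Kreweras word. To see this, read the upper endpoints first if $\varepsilon=1$ and last if $\varepsilon=-1$, and give each opener with only one strand a short arc of the missing colour. The same holds if two consecutive rays are made to meet at the top, since their colours differ. By Theorem 7, all internal faces have permitted degrees, including those at the centre.

The equivalence of (R) and (Y) holds in the strip by the same proof, treating a ray as an arc with one end at infinity. So we have obtained a symmetric picture, with $m=3\mu+\varepsilon$.

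**From pictures to periodic words.** Let $W$ be symmetric with a central vertex. Remove a small disc about the centre, and lift the web to a $\tau$-periodic web $\widetilde W$ in the strip. Ignore chords for now.

There is one *upper leg* per period. The central component of $W$ reaches the boundary, so by symmetry every upper leg is connected to the lower boundary. All faces of $\widetilde W$ are therefore bounded. Number the faces along the upper boundary $o_l$, $l\in\mathbb Z$, so that crossing from $o_l$ to $o_{l+1}$ costs $1$.

Cut a long rectangle out of $\widetilde W$. Make each black boundary vertex internal by attaching two white-ended legs to it. No internal face is created, so the result is a Kreweras web; call it a *piece*. The added legs create no shortcuts. Thus any finitely many distances in $\widetilde W$ are also the distances in all sufficiently long pieces.

*Step 1: $\operatorname{dist}(o_j,o_l)=l-j$ for $j\le l$.* Reflecting the strip and interchanging black and white preserves costs. So for this step we may assume that the upper legs have white upper ends.

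Read a long piece starting at $o_l$. The upper legs between $o_j$ and $o_l$ give the last $l-j$ letters of its word. If one of these were an opener, one would be an opener followed immediately by a closer. Two consecutive upper legs would then share a vertex. By periodicity all upper legs would, which is impossible. So all these letters are closers, and there are $l-j$ arcs above $o_j$.

*Step 2: the strands.* For each face $F$, the integer $\operatorname{dist}(F,o_l)-l$ is nonincreasing in $l$. It is bounded below, by Step 1 and the triangle inequality. Let $\rho(F)$ be its eventual value. The shift $\tau$ changes $\rho$ by a constant.

Contract the edges across which $\rho$ changes by $2$, and orient the others from black to white. Upper legs are not contracted. Applying (∗) to long pieces based at $o_l$, with $l$ large, shows that we obtain a periodic system of oriented strands. Every bounded portion of it is a portion of the arc diagram of a Kreweras word.

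It follows that strands are simple and not closed, any two meet at most once, and strands with both ends on the lower boundary run from left to right. Let $\Gamma$ be the graph on the strands in which two are adjacent if they meet. It has no odd cycle, for the same reason.

There are finitely many edges modulo $\tau$, so each strand either has two endpoints or is infinite and periodic. All upper legs have the same orientation. Each therefore belongs to a strand with its other end on the lower boundary, which we again call a ray.

*Step 3: consecutive rays are disjoint, and no path of even length joins them in $\Gamma$.* In a long piece, join the two upper legs bounding $o_j$ at a new vertex with the colour of the centre, and give it a third leg to the upper boundary. Attach two white-ended legs if necessary, as before. If $o_j$ becomes internal, it has the degree of the corresponding face of $W$. So the result is still a Kreweras web.

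Crossing the new leg from $o_{j-1}$ to $o_{j+1}$ costs $2$ and lowers $\rho$ by $2$. The reverse crossing raises $\rho$. Hence, for large $l$ and a long enough piece, the distance to $o_l$ is still $\rho+l$ on any prescribed bounded portion. By (∗), the new leg is contracted and the two rays meet there. They therefore meet nowhere else and have different colours in this piece. This proves the claim.

There are consequently no infinite strands. Such a strand would separate the two boundaries, so it would meet two consecutive rays.

*Step 4: colourings.* A component of $\Gamma$ containing at most one ray is trapped between two rays. It is therefore finite, and $\tau$ moves it freely. A component containing two rays contains all rays between them, and hence all rays by periodicity. By Step 3, $\tau$ reverses each of its two proper colourings.

So the proper blue–red colourings of $\Gamma$ that are reversed by $\tau$ amount to one binary choice for each $\tau$-orbit of components. There are $2^{\kappa(W)}$ of them.

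Restore the chords. In each such colouring, strands of the same colour are disjoint, and (Y) gives (R). Thus the strands of each colour, together with the chords, form the parenthesis matching of a periodic word. The drawing is determined by its endpoints: they decide which strands cross, and the strands crossing any given one are disjoint, so their order is forced. This periodic word therefore maps to $W$. Different colourings give different words.

Conversely, start with a periodic word mapping to $W$. Consider the function on faces that drops by $1$ on crossing a strand from its right to its left. No crossing lowers it by more than the cost. Equality holds along a path going vertically up and then through $o_j,o_{j+1},\dots$. This function is therefore $\rho$ up to a constant, and Step 2 recovers the original strands. So the fibre over $W$ has exactly $2^{\kappa(W)}$ elements. This completes the proof of Proposition 9. ∎

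### 6.5 Proof of Theorem 1(d)

The case $e=1$ is [KN]. Note that $G_n=\{4,6,\dots,2L-2\}\sqcup\{2,3,\dots,2L-3\}$.

Let $e\ge3$ be odd and $L=de$. The multiset $G_n\sqcup\{0,0,\pm1,\pm2\}$ is equidistributed modulo $e$. If $e\ge5$, no nonzero residue occurs twice in $\{0,0,\pm1,\pm2\}$. Hence $V_{n,m}(\zeta)=0$ unless $e\mid m$.

If $e\mid m$ or $e=3$, then $G_n+2m\equiv G_n\pmod e$. The multiples of $e$ in $G_n+2m$, divided by $e$, are
$$\{2(\mu+1),\dots,2(\mu+d-1)\}\sqcup\{\nu+1,\dots,\nu+2d-1\}.$$
Those in $G_n$ are obtained by putting $\mu=\nu=0$. By (2.1), $V_{n,m}(\zeta)$ is the right side of (6.1).

Now let $e=2f$. The subgroup contains $\mathrm{Pro}^L$, so its fixed points have $b_j=c_j$ for all $j$. On these words, $\mathrm{Pro}$ is promotion of two-row rectangular semistandard tableaux with entries at most $L$. By Rhoades's theorem [Rh], the number of fixed points is $Z(\zeta^2)$, where
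$$Z(q)=\prod_{i=1}^n\frac{(1-q^{m+i})(1-q^{m+i+1})}{(1-q^i)(1-q^{i+1})}.$$
On the other hand,
$$V_{n,m}(q)=Z(q^2)\prod_{i=1}^n\frac{1-q^{2m+2i+1}}{1-q^{2i+1}}.$$
The last product is finite at $\zeta$. It equals $1$ if $f\mid m$, and also if $f\le2$, since then $f\mid n$. Otherwise $Z(\zeta^2)=0$, because the denominator exponents of $Z$ together with $\{0,0,\pm1\}$ are equidistributed modulo $f$. In all cases $V_{n,m}(\zeta)=Z(\zeta^2)$. ∎

### 6.6 Proof of Theorem 1(e)

The case $e=1$ is Kreweras's formula; see [HR].

If $e=2f$, there are no fixed words, since $\mathrm{Pro}^{3m}$ interchanges $B$ and $C$. The numerator of $K_m$ has $3m/f$ vanishing factors, and the denominator has at most $(2m+1)/f$. So $K_m(\zeta)=0$ for $m\ge2$. For $m=1$, use $K_1=1+q^3$.

Let $e\ge3$ be an odd divisor of $3m$. Deleting empty blocks from pictures gives
$$\Phi(e,d,m)=\sum_r\phi_r\binom dr,$$
where $\phi_r$ is the weighted number of symmetric pictures with $er$ blocks, all nonempty. A picture has at most $3m$ boundary points, and pictures with $3m$ nonempty blocks are simply Kreweras webs. So $\phi_r=0$ for $r>3m/e$, and $\phi_{3m/e}$ is the number of fixed Kreweras words.

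If $e\mid m$ or $e=3$, comparing leading coefficients in $d$ with (6.1) gives
$$\phi_{3m/e}=2^\nu\binom{\mu+\nu}{\mu}.$$
In these cases $G_m$ is equidistributed modulo $e$. Its multiples of $e$, divided by $e$, are $\{2,4,\dots,2\mu\}\sqcup\{1,\dots,\nu\}$. Formula (2.1) gives the same value for $K_m(\zeta)$.

Otherwise $\phi_{3m/e}=0$ by Proposition 9. Here $e\ge9$ and $m\equiv\pm e/3\pmod e$. The denominator of $K_m$ has
$$\lfloor(m+1)/e\rfloor+\lfloor(2m+1)/e\rfloor=3m/e-1$$
vanishing factors, so $K_m(\zeta)=0$ as well. ∎
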